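# Diffeomorphisms and positive curvature beyond the concordance stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenck used bundles $M^d\to E\to S^k$ with $\hat A(E)\neq0$ to find elements of infinite order in $\pi_{k-1}$ of spaces of positively curved metrics on simply connected spin manifolds. His method relies on concordance stability and stops below $k=d$. We construct such bundles for $k$ up to about $2d$, and for all finite fundamental groups, under an explicit linear condition on the Pontryagin classes of $M$. In even dimensions this condition is also necessary for bundles that are fibre homotopy trivial relative to a disc. For $\mathbb{CP}^N$ with $N$ odd we determine exactly which $k$ occur.

## 1. Introduction

Throughout, $M$ is a closed connected oriented smooth $d$-manifold, and $\mathrm{Diff}(M,D)$ is the group of diffeomorphisms fixing a disc $D\subset M$ pointwise. Cohomology is rational. We write
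$$n=\lfloor d/2\rfloor,\qquad d+k=4m,\qquad k\ge1,$$
and $u\in H^k(S^k)$ is the generator. Let $\mathcal R$ be a $\mathrm{Diff}(M)$-invariant space of metrics of positive scalar curvature, for example those of positive Ricci or positive sectional curvature. For $g\in\mathcal R$, the orbit map induces
$$\pi_{k-1}\mathrm{Diff}(M,D)\longrightarrow\pi_{k-1}(\mathcal R,g).\tag{1}$$

### Previous results

Building on [HSS] and [KKRW], Frenck [F1] proved that (1) is rationally nontrivial if $M$ is simply connected and spin, has a nonzero Pontryagin class, and $k\le\min(\frac{d-1}3,\frac{d-5}2)$. The best later results I know are these.

* Frenck [F2, Theorem E] reaches $k\le\min(\frac{d+2}3,\frac{d-3}2)$. For $\ell$-connected $M$ of even dimension he reaches $k\le \min(d-4,2\ell-1)$, with a similar bound in odd dimensions. The cases $k=4,8,12$ for $\mathbb{OP}^2$ are also treated in [MS].
* Goodwillie, Krannich and Kupers [GKK], using [KrRW], show that the rational concordance stable range of a simply connected spin manifold with $d\geq 10$ is exactly $d-4$. This extends Frenck's argument to $k$ about $d-3$, and concordance stability can give no more.
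* Krannich and Kupers [KK3, Theorem D] remove the stable range from the corresponding construction of *topological* bundles, for *2-connected* manifolds of dimension at least 13. They note that the smooth analogue is false in general.
* For $k>2d$, every smooth bundle has $\hat A(E)=0$ [Wie, Lemma 2.3].

### Results

For a multiplicative sequence $K$, such as $L$ or $\hat A$, put
$$K^{(i)}=\frac{\partial K_m}{\partial p_i}\bigl(p(M)\bigr)\in H^{4(m-i)}(M),\qquad I=\{i:\ k/4<i\le m,\ i<n\}.$$
Consider the condition

$(\ast)$ *there is no $c\in\mathbb Q$ with $\hat A^{(i)}=c\,L^{(i)}$ for all $i\in I$.*

**Theorem A.** *Let $d\ge6$, let $M$ have finite fundamental group and spin universal cover, and let $g\in\mathcal R$. If $4m\le 6n-9$ and $(\ast)$ holds, then the image of (1) contains an element of infinite order. (For $k=1$ this means that the image is infinite.) The bound and $(\ast)$ both hold in each of the following cases.*

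*(a) $M$ has a nonzero Pontryagin class, and $k\le d-3$.*

*(b) There are a map $f\colon X\to M$, a class $z\in H^4(X)$ and integers $\nu,J\ge1$ with $f^*p(M)=(1+z)^\nu$, $z^J\ne0$ and $4J\le d-2$, and $k\le d+4J-7$.*

The bound $4m\le6n-9$ reads $k\le2d-9$ for even $d$ and $k\le 2d-12$ for odd $d$. Finiteness of $\pi_1$ is automatic under positive Ricci curvature. Case (b) applies to products and connected sums with $\mathbb{CP}^{2J+1}$.

**Corollary B.** *Let $N\ge3$ be odd. A smooth $\mathbb{CP}^N$-bundle over $S^k$ with nonzero $\hat A$-genus exists if and only if $k\equiv2\pmod 4$ and $k\le4N-10$. For each such $k$, the groups $\pi_{k-1}\mathcal R_{\sec>0}(\mathbb{CP}^N)$ and $\pi_{k-1}\mathcal R_{\mathrm{Ric}>0}(\mathbb{CP}^N)$ contain elements of infinite order coming from diffeomorphisms.*

These results rest on a realisation theorem. A *homotopy trivial bundle* is a smooth bundle $E\to S^k$ with structure group $\mathrm{Diff}(M,D)$, together with a fibre homotopy equivalence $S^k\times M\to E$ that is the identity on $S^k\times D$ and over the base point. We can then write $p(E)=p(M)+u\sum_ix_i$ with $x_i\in H^{4i-k}(M)$. Since $u^2=0$,
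$$K[E]=\sum_i\langle K^{(i)}x_i,[M]\rangle.\tag{2}$$

**Theorem C.** *Let $d\ge6$ and $4m\le6n-9$, and let $M$ have finite fundamental group and spin universal cover. Suppose that classes $x_i\in H^{4i-k}(M)$, $i\in I$, satisfy $\sum_{i\in I}\langle L^{(i)}x_i,[M]\rangle=0$. Then for some integer $\lambda\neq0$ there is a homotopy trivial bundle with*
$$p(E)=p(M)+\lambda u\sum_{i\in I}x_i.$$
*Conversely, if $d$ is even, the Pontryagin class of every homotopy trivial bundle has this form.*

A nonzero Pontryagin class alone is not enough beyond the range in (a):

**Proposition D.** *For every even $d\ge10$ there is a simply connected spin $d$-manifold with positive Ricci curvature and $p_1\ne0$ such that (1), for $\mathcal R=\mathcal R_{\mathrm{scal}>0}$, has torsion image for all $k\ge d$.*

**What is new.** To my knowledge, no case of Theorem A with $k\ge d$ was known, and the earlier general theorems assume simple connectivity. For simply connected $M$ with $d\ge10$, case (a) follows from [F2] and [GKK], and I do not claim it. For 2-connected $M$ of even dimension at least 14, Theorem C could also be extracted from [KK3] by the smoothing argument of §5. That route excludes $\mathbb{CP}^N$ and all nontrivial fundamental groups.

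**What is left open.** In each even dimension there is one further value of $k$, namely $2d-8$ or $2d-6$, for which $I$ is nonempty. In odd dimensions I do not determine the possible values of $x_n$.

**Method and credit.** The idea of changing the tangent bundle while keeping configuration spaces fixed is due to Weiss [We] and was developed in [KK3]. Passing by surgery to a 2-connected manifold is suggested by the 2-type invariance theorem of [KK1]. Playing $L$ against $\hat A$ follows [HSS, KKRW, F1]. The additional ingredients here are a construction that is natural in its *support* (§3), and the use of one parameter direction to *move* that support through $M$ (§4).

## 2. Results used

Diagrams, limits and natural transformations are taken in the $\infty$-category of pointed spaces. We write $\tau_{\le\ell}$ for Postnikov truncation.

Let $\mathsf E_d$ be the little discs operad, $\mathsf E_{d,\le r}$ its truncation to arities at most $r$, and $\mathsf E_{d,\mathbb Q}$ its rationalisation. Let $\mathrm{Aut}$ denote derived automorphisms. For $d$-manifolds $U,U'$, let $\mathrm{Bun}(U,U')$ be the space of bundle maps $TU\to TU'$, that is, of maps over $BO(d)$. Let $\mathrm{Bun}_r(U,U')$ be the space of maps over $B\mathrm{Aut}(\mathsf E_{d,\le r})$. Call $U$ *small* if it is the interior of a compact manifold built from handles of index at most $d-3$.

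**(R1)** [GW, GK] If $U$ is small, the map $\mathrm{Emb}(U,U')\to T_r\mathrm{Emb}(U,U')$ to the $r$-th stage of the embedding calculus tower is $(r+4-d)$-connected.

**(R2)** [BW, KK2] The map $T_r\mathrm{Emb}(U,U')\to\mathrm{Bun}(U,U')$ is pulled back along $\mathrm{Bun}(U,U')\to\mathrm{Bun}_r(U,U')$, naturally in $U$ and $U'$. So for $U\subset U'$, the homotopy fibre of the latter map at the inclusion maps naturally to $T_r\mathrm{Emb}(U,U')$ over $\mathrm{Bun}(U,U')$.

**(R3)** [KK1, §7] For finite $r$, the map $\mathrm{Aut}(\mathsf E_{d,\le r})\to\mathrm{Aut}(\mathsf E_{d,\mathbb Q,\le r})$ is a rationalisation on identity components.

**(R4)** [KK3, Theorem G] The double stabilisation $B\mathrm{SAut}(\mathsf E_{d-2,\mathbb Q})\to B\mathrm{SAut}(\mathsf E_{d,\mathbb Q})$ of orientation-preserving automorphisms is nullhomotopic. Hence so is $BSO(d-2)\to B\mathrm{Aut}(\mathsf E_{d,\mathbb Q})$.

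**(R5)** For even $d\ge6$, we have $\pi_l\mathrm{Aut}(\mathsf E_{d,\mathbb Q})=0$ for $d\le l\le3d-7$.

Indeed, these groups are the homology of Kontsevich's graph complex $\mathsf{GC}^2_d$ [FTW, FW]. By [Wil, Proposition 3.4], this homology consists of polygon classes, which have degree less than $d$, and the homology of a complex of connected simple graphs with all valences at least 3. Such a graph has first Betti number $b\ge3$ and $e\le3b-3$ edges. Its degree is $bd-e\ge3d-6$.

**(R6)** [KuRW, Theorem A] Let $n\ge3$ and $2n<4m\le6n-9$. Morlet's equivalence gives
$$\pi_{4m-2n-1}B\mathrm{Diff}_\partial(D^{2n})\otimes\mathbb Q\cong\pi_{4m}\bigl(B\mathrm{STop}(2n),BSO(2n)\bigr)\otimes\mathbb Q .$$
This group is zero if $m<n$. If $m\ge n$ it is $\mathbb Q$, detected by $p_n-e^2$ when $m=n$ and by $p_m$ when $m>n$.

## 3. Realising gauge transformations with prescribed support

In this section $W$ is a closed 2-connected manifold of dimension $d=2n\ge6$. Fix $1\le i\le n-1$ and put $S=S^{4i-1}$. Fix disjoint discs $\Delta,D_*\subset W$. Let $W^\circ$ be $W$ minus the centre of $\Delta$, and put $P=W\setminus\operatorname{int}D_*$.

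**Lemma 3.1.** *Let $V\subset W$ be a compact codimension 0 submanifold with $V$ and $\partial V$ nonempty and simply connected. Then $A=W\setminus\operatorname{int}V$ is built from handles of index at most $d-3$.*

*Proof.* By van Kampen's theorem, $A$ is simply connected. Also $H_l(A,\partial A;\mathbb Z)=H_l(W,V;\mathbb Z)=0$ for $l\le2$. So $(A,\partial A)$ is 2-connected. By handle trading [Wa], $A$ is built from $\partial A$ with handles of index at least 3. Turn this decomposition upside down. ∎

In particular, $W^\circ$ is homotopy equivalent to a finite complex of dimension at most $d-3$.

**Lemma 3.2.** *For each $r$ there is a pointed map $\theta$ from $S$ to the gauge group of $TW^\circ$ with the following properties.*

*(i) The bundle on $S^{4i}\times W^\circ$ clutched by $\theta$ has total Pontryagin class $p(W^\circ)+\rho$, where $0\neq\rho\in H^{4i}(S^{4i})$.*

*(ii) The map $\theta$ is nullhomotopic in the gauge group of the associated $\mathrm{Aut}(\mathsf E_{d,\le r})$-bundle.*

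*Proof.* The bundle $TW^\circ$ reduces to $SO(d-2)$. Both $BSO(d-2)$ and $BSO(d-1)$ are rationally products of Eilenberg–MacLane spaces, on the classes $p_1,\dots,p_{n-2},e$ and $p_1,\dots,p_{n-1}$ respectively.

If $i\le n-2$, we can therefore choose $\theta\in\pi_{4i}\mathrm{Map}(W^\circ,BSO(d-2))$ which changes $p_i$ as in (i) and changes none of the other generators. Its image in $\pi_{4i}\mathrm{Map}(W^\circ,B\mathrm{Aut}(\mathsf E_{d,\mathbb Q}))$ vanishes by (R4).

If $i=n-1$, choose $\theta$ in the same way using $BSO(d-1)$. The target group is now built from the groups $H^a(W^\circ;\pi_{2d-5+a}\mathrm{Aut}(\mathsf E_{d,\mathbb Q}))$ with $0\le a\le d-3$. These vanish by (R5).

By (R3) and induction over the cells of $W^\circ$, the image of $\theta$ in $\pi_{4i}\mathrm{Map}(W^\circ,B\mathrm{Aut}(\mathsf E_{d,\le r}))$ is torsion in both cases. Replace $\theta$ by a multiple. ∎

If $h$ is an $S$-valued map on a subset of $W$ and sends $\Delta$ to the base point, let $\gamma(h)$ be the gauge transformation $x\mapsto\theta(h(x))_x$.

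Let $\mathcal V$ be a finite set of submanifolds $V$ as in Lemma 3.1, ordered by inclusion. Assume that their boundaries are in general position and that $D_*\subset\operatorname{int}V$ and $V\cap\Delta=\emptyset$. We always write $A=W\setminus\operatorname{int}V$. Define three functors on $\mathcal V$.

* $G(V)$ is the space of maps $(W,A)\to(S,*)$.
* $\mathcal X(V)$ is the space of homeomorphisms of $W$ that fix $A$ pointwise and restrict on $P$ to a smooth embedding homotopic to the inclusion. On $P$ we use the smooth topology.
* $B(V)$ is the space of maps $F\colon W\to W$ that fix $A$ and satisfy $F(V)\subset V$, together with a bundle map $TP\to TW$ over $F|_P$ that is the identity over $A$.

There are natural maps $\gamma\colon G\to B$ and $\delta\colon\mathcal X\to B$, the latter given by the derivative.

**Proposition 3.3.** *For every $\ell$ there are a map $\theta$ satisfying Lemma 3.2(i), a natural transformation $\Psi\colon G\to\tau_{\le\ell}\mathcal X$, and a natural homotopy $\delta\Psi\simeq\gamma$ of maps $G\to\tau_{\le\ell}B$.*

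*Proof.* Put $\tau=\tau_{\le\ell+d+2}$. Take $r$ much larger than $\ell+2d$, and take $\theta$ from Lemma 3.2.

**Step 1: open sets.** For open sets $\Delta\subset U\subset U'\subset W$, let $G_U$ be the space of maps $(U,\Delta)\to(S,*)$. Apply the nullhomotopy of Lemma 3.2(ii) pointwise. By (R2), this gives a natural lift of $\gamma\colon G_U\to\mathrm{Bun}(U,U')$ to $T_r\mathrm{Emb}(U,U')$. Let $R(U,U')$ be the pullback of $\mathrm{Emb}(U,U')$ along this lift. We obtain a natural square
$$\begin{array}{ccc}R(U,U')&\longrightarrow&\mathrm{Emb}(U,U')\\ \downarrow&&\downarrow\\ G_U&\xrightarrow{\ \gamma\ }&\mathrm{Bun}(U,U').\end{array}\tag{3}$$
By (R1), its left map is $(r+4-d)$-connected when $U$ is small.

**Step 2: fixing $A$.** Choose a smooth triangulation of $W$ in which $P$, $D_*$ and all $V$ and $A$ are full subcomplexes. For a subcomplex $X$, let $X^+$ be its open star in the second barycentric subdivision. Let $\sigma$ range over the closed simplices, including $\emptyset$.

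The complex $A\cup\sigma$ either collapses to $A$ or is the disjoint union $A\sqcup\sigma$, and likewise for $P\cup\sigma$. So $X^+$ is small for $X=A\cup\sigma$ and for $X=P\cup\sigma$, by Lemma 3.1. For these $X$ we define the following spaces.

* $G(A,X)$ and $B(A,X)$ are defined like $G(V)$ and $B(V)$, with source $X$ instead of $W$ and bundle data over $X\cap P$.
* $\mathcal E(A,X)$ is the space of embeddings $X^+\to W$ that fix $A$ pointwise and are homotopic to the inclusion.
* $R_A(X)=\mathrm{hofib}\bigl(R(X^+,W)\to R(A^+,W)\bigr)$.

An embedding that fixes $A$ sends $X\cap V$ into $V$. So the derivative is a map $\delta\colon\mathcal E(A,X)\to B(A,X)$.

By isotopy extension, the embeddings that fix $A$ form the homotopy fibre of $\mathrm{Emb}(X^+,W)\to\mathrm{Emb}(A^+,W)$. Thus (3) gives natural maps $G(A,X)\leftarrow R_A(X)\to\mathcal E(A,X)$. The first becomes an equivalence after applying $\tau$. We obtain a natural map
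$$\psi\colon G(A,X)\to\tau\mathcal E(A,X).$$

**Step 3: keeping the homotopy inside $V$.** Consider the poset of pairs $j=(A,\sigma)$, with an arrow $j_1\to j_2$ when $A_2\subset A_1$ and $\sigma_2\subset\sigma_1$. We claim that on this poset
$$\delta\psi\simeq\gamma\colon\ G(A,A\cup\sigma)\to\tau B(A,A\cup\sigma).\tag{4}$$
Square (3) gives a homotopy through maps into $W$. We need one through maps that keep $X\cap V$ inside $V$.

Let $\mathcal J$ be the subposet where $\sigma\cap A=\emptyset$. No arrow leaves $\mathcal J$, and $G(A,A\cup\sigma)$ is contractible outside $\mathcal J$. So this functor to pointed spaces is the left Kan extension of its restriction to $\mathcal J$. It therefore suffices to construct (4) on $\mathcal J$.

Let $\mathrm{Tw}$ be the twisted arrow poset of $\mathcal J$. The projection $\mathrm{Tw}\to\mathcal J$ sending $j_1\to j_2$ to $j_2$ is a cocartesian fibration with contractible fibres. Pullback of functors along it is therefore fully faithful, and it suffices to construct (4) on $\mathrm{Tw}$.

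Write $X_a=A_a\sqcup\sigma_a$ and define a functor on $\mathrm{Tw}$ by
$$R'(j_1\to j_2)=\mathrm{hofib}\bigl(R(X_2^+,X_1^+)\to R(A_2^+,X_1^+)\bigr).$$
The natural map $R'\to R_{A_2}(X_2)$ is an equivalence after applying $\tau$, since both sides then agree with $\tau G(A_2,X_2)$.

On $R'$, square (3) gives a natural homotopy from the derivative to $\gamma$, through bundle maps $TX_2^+\to TX_1^+$. Restrict it to $\sigma_2$. The homotopy ends over the inclusion, so it keeps $\sigma_2$ in the component $\sigma_1^+$ of $X_1^+$. Moreover $\sigma_1^+\subset V_1\subset V_2$. Extending by the identity on $A_2$ gives a natural homotopy in $B(A_2,X_2)$. This proves (4).

**Step 4: gluing.** The poset of simplices has a contractible nerve of dimension $d+1$. Both $\mathrm{hocolim}_\sigma(A\cup\sigma)$ and $\mathrm{hocolim}_\sigma(P\cup\sigma)$ are equivalent to $W$, and the analogous statement holds after intersecting with any subcomplex. Hence
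$$G(V)\simeq\operatorname*{holim}_\sigma G(A,P\cup\sigma),$$
$$B(V)\simeq\operatorname*{holim}_\sigma B(A,P\cup\sigma)\simeq\operatorname*{holim}_\sigma B(A,A\cup\sigma).$$
Inserting $\tau$ inside such a limit does not change its $\ell$-truncation.

If an embedding $F\colon P\to W$ is homotopic to the inclusion, then $W\setminus F(\operatorname{int}P)$ is acyclic and simply connected. By the h-cobordism theorem it is a disc. For $X\supset P$, let $\mathcal K(A,X)$ be the space of maps $X\to W$ that restrict on $P$ to such an embedding fixing $A$, and that send $X\cap D_*$ into this disc.

The restriction $\mathcal K(A,X)\to\mathcal K(A,P)$ is a fibration with contractible fibres. By the Alexander trick, so is $\mathcal X(V)\to\mathcal K(A,P)$. Thus
$$\mathcal X(V)\simeq\mathcal K(A,W)\simeq\operatorname*{holim}_\sigma\mathcal K(A,P\cup\sigma).$$
For $X=P\cup\sigma$, the derivative $\delta$ factors through the restriction $\mathcal E(A,X)\to\mathcal K(A,X)$. Define $\Psi$ by composing $\psi$ with this restriction and taking the limit over $\sigma$. The limit of (4) is the required homotopy. ∎

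## 4. Moving the support

From now on $M$ is as in Theorem C. Put $\pi=\pi_1M$, and let $\iota\colon\tilde M\to M$ be the universal cover. A subset of $\tilde M$ or $\mathbb R\times\tilde M$ is *simple* if it is disjoint from its nontrivial $\pi$-translates.

**Lemma 4.1.** *Let $s\in\{0,1\}$, let $q\ge3$ be odd, and let $y\in H^{q-s}(M)$. There is a simple closed normally framed submanifold $Z\subset(0,1)^s\times\tilde M$ of codimension $q$ whose homology class in $M$ is dual to a nonzero multiple of $y$.*

*Proof.* Let $\pi$ permute the summands of $\bigvee_\pi S^q$. We first construct an equivariant map $a\colon\tilde M\to\Omega^q\bigvee_\pi S^q$. It will land in the component of a nonzero multiple of the sum of all the inclusions.

It suffices to do this on the $d$-skeleton of $E\pi$. Such a component is $\pi$-invariant. The successive obstructions lie in positive-degree cohomology of $\pi$, so they are killed by $|\pi|$. Each of them therefore vanishes after composing with the $|\pi|$-th power map of the loop space, which is equivariant.

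Since $q$ is odd, Serre's theorem gives a map $h\colon[0,1]^s\times M\to S^q$, trivial on the boundary, that represents a nonzero multiple of the $s$-fold suspension of $y$. The map $(t,x)\mapsto a(x)(h(t,\iota x))$ to $\bigvee_\pi S^q$ is equivariant. Its composite with the fold map descends to $[0,1]^s\times M$ and again represents a nonzero multiple of $y$. Make this composite transverse to a point other than the base point. Let $Z$ be the preimage of the copy of that point in one summand. ∎

A compact codimension 0 submanifold $V\subset\tilde M$ is *admissible* if it is simple and both $V$ and $\partial V$ are simply connected. Two such submanifolds are *nested* if one lies in the interior of the other.

**Lemma 4.2.** *Let $\Omega\subset\tilde M$ be open and simply connected. Let $T\subset\Omega$ be a nonempty simple compact polyhedron of dimension at most $d-3$. Then $T$ has an admissible neighbourhood in $\Omega$, obtained from a regular neighbourhood by attaching 1- and 2-handles. Any two admissible neighbourhoods of $T$ in $\Omega$ are joined by a finite chain of admissible neighbourhoods in which consecutive terms are nested.*

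*Proof.* Add arcs and 2-discs in $\Omega$ to obtain a simply connected $T'\supset T$. We have $2+(d-3)<d$ and $2+2<d$. So general position in $M$ makes $T'$ embedded and simple. A thin regular neighbourhood of $T'$ is admissible, its boundary being simply connected because $T'$ has codimension at least 3.

Given two admissible neighbourhoods $V,V'$, make this construction inside each. This gives $T_1\subset\operatorname{int}V$ and $T_2\subset\operatorname{int}V'$, and general position makes $T_1\cup T_2$ simple. Enlarge $T_1\cup T_2$ in the same way to a simple, simply connected $T_3$. Suitable regular neighbourhoods $V_a$ of $T_a$ give a chain $V\supset V_1\subset V_3\supset V_2\subset V'$. ∎

Regular neighbourhoods here are smooth. We also apply the lemma to level sets of a Morse function on a submanifold. For these, a regular neighbourhood is a tube together with balls around the singular points, and the same proof applies.

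Fix a second disc $D'\subset M\setminus D$ and put $M^\circ=M\setminus\operatorname{int}D'$. Let $\mathcal X(M)$ be the space of homeomorphisms of $M$ that fix $D$ and restrict to smooth embeddings on $M^\circ$. Let $\mathrm{Map}_D(M,M)$ be the space of self-maps fixing $D$, and put
$$\mathcal S_k(M)=\pi_k\bigl(\mathrm{Map}_D(M,M),\mathcal X(M)\bigr).$$
This is a group for $k\ge2$. By clutching, each $\alpha\in\mathcal S_k(M)$ gives a topological bundle $E_\alpha\to S^k$ with a fibre homotopy trivialisation. Its topological Pontryagin class has the form
$$p(E_\alpha)=p(M)+u\sum_{k/4<l\le m}x_l(\alpha).$$
The $x_l$ are homomorphisms, as one sees by pulling back along the pinch map of $S^k$.

**Proposition 4.3.** *Let $d$ be even, $k/4<i<\min(m,n)$ and $y\in H^{4i-k}(M)$. There is $\alpha\in\mathcal S_k(M)$ such that $x_i(\alpha)$ is a nonzero multiple of $y$ and $x_l(\alpha)=0$ for all other $l<m$.*

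*Proof.* Here $k$ is even, so $k\geq 2$ and $q=4i-k+1\ge3$ is odd. Take $Z\subset(0,1)\times\tilde M$ from Lemma 4.1. It has dimension at most $d-2$. The discs $D,D'$ are unique up to isotopy, so we may position them as we like. Choose $D$ disjoint from the image of $Z$ in $M$.

**The manifold $W$.** Let $\Sigma\subset\tilde M\setminus\iota^{-1}D$ be a disjoint union of embedded 2-spheres generating $\pi_2$. Their normal bundles are trivial because $\tilde M$ is spin. Surgery on them gives a closed 2-connected manifold $W$. The simply connected manifold $O=\tilde M\setminus(\Sigma\cup\iota^{-1}D)$ is an open subset of both $\tilde M$ and $W$. Let $\Delta$ be one component of $\iota^{-1}D$.

**Positioning $Z$.** Let $\bar Z\subset\tilde M$ be the projection of $Z$. In general position, $\bar Z$ meets its nontrivial translates in dimension at most $d-4$. So we may assume that $\Sigma\cap\bar Z$ is a finite set which misses those translates. It is empty unless $q=3$.

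Choose $D'$ so that one lift $\tilde D'$ contains this finite set in its interior. Let $\beta\colon M\to[0,1]$ equal 1 near $\iota(\Sigma\cap\bar Z)$ and be supported very close to that set. Move $Z$ by the equivariant diffeomorphism $(t,x)\mapsto(t+\beta(\iota x),x)$. Then perturb it so that $t$ is a Morse function on $Z$.

The new $Z\subset(0,\infty)\times\tilde M$ is still simple and framed, and has the same homology class. Its slices $Z_t\subset\tilde M$ are simple, have dimension at most $d-3$, and satisfy
$$Z_t\subset O\quad(t\le1),\qquad Z_t\subset\operatorname{int}\tilde D'\quad(t\ge1).$$

**A chain of supports.** Pick a point $x_*$ in the simply connected open set $O\cap\operatorname{int}\tilde D'$, away from all translates of $\bar Z$. Apply Lemma 4.2 to the sets $Z_t\cup\{x_*\}$. A neighbourhood of one slice contains all nearby slices. So compactness gives times $0=t_0\le t_1\le\dots\le t_b=1$ and admissible $V_1,\dots,V_b\subset O$ with these properties:

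* consecutive terms are nested;
* $Z_t\cup\{x_*\}\subset\operatorname{int}V_a$ for $t\in[t_{a-1},t_a]$;
* $V_b\subset\operatorname{int}\tilde D'$.

Put their boundaries in general position, and let $D_*$ be a small disc around $x_*$. Apply Proposition 3.3 with $\ell=k$.

Let $h_t\colon W\to S^q$ be the slices of the Pontryagin–Thom map of a thin tubular neighbourhood of $Z$. Then $h_0$ is constant, and $h_t$ is supported in $V_a$ for $t\in[t_{a-1},t_a]$. We have $S^{k-2}\wedge S^q=S^{4i-1}$. So the maps $v\wedge h_t$, for $v\in S^{k-2}$, define a path in $\Omega^{k-2}\mathrm{hocolim}_aG(V_a)$. It starts at the base point and ends in $\Omega^{k-2}G(V_b)$.

**Transplanting to $M$.** Let $B(M)$ be the space of self-maps of $M$ together with a bundle map over $M^\circ$, both the identity on $D$. Each $V_a$ is simple. Transport along $\iota$ and extension by the identity therefore give maps $\mathcal X(V_a)\to\mathcal X(M)$ and $B(V_a)\to B(M)$. They commute with $\delta$ and with the inclusions in the chain.

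For $V_b$ these maps land in the subspaces $\mathrm{Homeo}_\partial(D')$ and $\mathrm{Map}_\partial(D',D')$, both of which are contractible. Applying $\Psi$ to our path thus gives a class
$$\varphi\in\pi_{k-1}\bigl(\mathcal X(M),\mathrm{Homeo}_\partial(D')\bigr)=\pi_{k-1}\mathcal X(M).$$
By the natural homotopy $\delta\Psi\simeq\gamma$, the family $\delta\varphi$ is homotopic in $B(M)$ to the identity of $M$ covered by the transplanted gauge transformations $\gamma(v\wedge h_t)$ of $TM^\circ$. The underlying nullhomotopy of $\varphi$ defines $\alpha\in\mathcal S_k(M)$.

The bundle data identify the vertical tangent bundle of $E_\alpha$, pulled back to $S^k\times M^\circ$, with the bundle clutched by these gauge transformations. Away from a tubular neighbourhood of the image of $Z$, that bundle is $TM$. On the neighbourhood, it is pulled back from the bundle of Lemma 3.2(i), along the Pontryagin–Thom map to $S^{4i}$ and the lift to $O\subset W^\circ$.

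Its total Pontryagin class therefore differs from $p(M)$ by a nonzero multiple of the Thom class of $Z$, that is, of $uy$. Since $H^*(M)\to H^*(M^\circ)$ is injective below degree $d$, the proposition follows. ∎

## 5. Smoothing: proof of Theorem C

Isotopy extension and the Alexander trick give a fibre sequence
$$\mathrm{Diff}(M,D)\to\mathcal X(M)\to B\mathrm{Diff}_\partial(D').$$
The second map records the smooth structure on $D'$ pulled back by the homeomorphism. Let $o(\alpha)\in\pi_{k-1}B\mathrm{Diff}_\partial(D^d)$ be the resulting invariant of $\alpha\in\mathcal S_k(M)$. If $o(\alpha)=0$, then $\alpha$ comes from a smooth homotopy trivial bundle.

The vertical Euler class $e$ of a bundle $E\to S^k$ is the restriction of the Poincaré dual of the diagonal in $E\times_{S^k}E$. It is therefore a fibre homotopy invariant. For a fibre homotopy trivial bundle it is pulled back from $M$, and so
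$$e^2=0.\tag{5}$$

**Lemma 5.1.** *Let $d$ be even and $4m\le6n-9$. If $m<n$, then $o(\alpha)$ is torsion. If $m\ge n$, then rationally*
$$o(\alpha)=\langle x_m(\alpha),[M]\rangle\,\omega\tag{6}$$
*for a class $\omega$ depending only on $d$ and $k$.*

*Proof.* The first claim is (R6). For the second, write $E_\alpha=(D^k_+\times M)\cup_\varphi(D^k_-\times M)$. This bundle has a fibrewise smooth structure outside the interior of the $4m$-cell $D^k_+\times D'$. So its vertical tangent microbundle gives a map of pairs
$$(E_\alpha,\ E_\alpha\setminus\text{open cell})\to(B\mathrm{STop}(d),BSO(d)).$$
By the definition of Morlet's equivalence, the restriction of this map to the cell represents $o(\alpha)$, up to a universal sign. The detecting class of (R6) thus takes the value $\pm p_m[E_\alpha]$ on $o(\alpha)$, or $\pm(p_n-e^2)[E_\alpha]$ if $m=n$. By (5), both values equal $\pm\langle x_m(\alpha),[M]\rangle$. ∎

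**Even dimensions.** Put $x_l=0$ for $l\notin I$. A product of powers of the elements from Proposition 4.3 gives $\alpha$ with $x_l(\alpha)=\lambda x_l$ for all $l<m$, for some $\lambda\neq0$.

The signature theorem holds for topological manifolds, and $E_\alpha\simeq S^k\times M$ has signature zero. By (2), $\sum_l\langle L^{(l)}x_l(\alpha),[M]\rangle=0$. The classes $\lambda x_l$ satisfy the same equation, and $L^{(m)}$ is a nonzero constant. Hence $x_m(\alpha)=\lambda x_m$ as well.

If $m\ge n$, this class is zero. So in every case $o(\alpha)$ is torsion by Lemma 5.1, and a power of $\alpha$ gives the required bundle.

**Odd dimensions.** Let $k/4<i<\min(m,n)$ and $0\ne y\in H^q(M)$, where $q=4i-k$. Then $q$ is odd, and $q\ge3$ because $H^1(M)=0$. Take $Z\subset\tilde M$ from Lemma 4.1 with $s=0$. Take an admissible neighbourhood $V$ of $Z$ from Lemma 4.2.

The hypersurface $Y=\iota(\partial V)\subset M$ is a closed simply connected spin $2n$-manifold. It contains a parallel copy of $Z$. Indeed, such a copy has codimension $q-1\ge2$ in the boundary of the tubular neighbourhood, so the attaching spheres of the 1- and 2-handles can be chosen to miss it. Hence $y$ lies in the image of the Gysin map $H^{q-1}(Y)\to H^q(M)$. Apply Proposition 4.3 to $Y$ and a preimage of $y$, with $k+1$ in place of $k$. The numbers $m$ and $n$ are unchanged.

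We return to $M$ by the Gromoll construction. A loop $\varphi_t$ in $\mathcal X(Y)$ may be taken smooth on $[0,1]\times Y^\circ$ and stationary near its ends. It gives the homeomorphism $(t,x)\mapsto(t,\varphi_t(x))$ of a collar $[0,1]\times Y\subset M$, which we extend by the identity. This homeomorphism is smooth outside a disc. Doing the same for self-maps defines a map
$$\mathcal S_{k+1}(Y)\to\mathcal S_k(M).$$

On total spaces, this map inserts the given $Y$-bundle in place of $D^k\times[0,1]\times Y$. So it acts on each $x_l$ by the Gysin map, up to a universal sign. It acts on $o$ by the Gromoll map $\pi_kB\mathrm{Diff}_\partial(D^{2n})\to\pi_{k-1}B\mathrm{Diff}_\partial(D^{2n+1})$, which does not depend on $Y$ or $M$. In particular, the conclusion of Proposition 4.3 holds for $M$.

If $m<n$, we may first smooth each family on $Y$ by Lemma 5.1. We then take products in the group of smooth homotopy trivial bundles over $S^k$, which is a group even for $k=1$. If $m\ge n$, then $k\ge5$, and (6) holds on the subgroup of $\mathcal S_k(M)$ generated by these images, with $\omega$ replaced by its Gromoll image up to sign. In both cases the proof finishes as in even dimensions.

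**The converse.** Let $d=2n$ and let $E$ be a homotopy trivial bundle. The trivial disc subbundle gives $x_i=0$ for $i\le k/4$. The vertical tangent bundle has rank $2n$, so $x_i=0$ for $i>n$. Also $p_n=e^2=0$ by (5), so $x_n=0$. The linear relation is the vanishing of the signature. ∎

## 6. Proofs of Theorem A and Corollary B

### From bundles to metrics

By Poincaré duality, $(\ast)$ says that some tuple $(x_i)_{i\in I}$ makes (2) vanish for $L$ but not for $\hat A$. Theorem C then gives a homotopy trivial bundle $E$ with $\hat A[E]\neq0$. Let $\varphi\in\pi_{k-1}\mathrm{Diff}(M,D)$ be its clutching class.

We now use Hitchin's argument [H]. Suppose that $\varphi^l$ has trivial image under (1) for some $l\neq0$. Then the bundle $E_l$ clutched by $\varphi^l$ has a fibrewise metric of positive scalar curvature. Shrinking the fibres gives a metric of positive scalar curvature on $E_l$.

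A finite cover of $E_l$ is homotopy equivalent to $S^k\times\tilde M$, and hence is spin. Its $\hat A$-genus is $|\pi|\,l\,\hat A[E]\ne0$. This contradicts Lichnerowicz's theorem and proves the first assertion of Theorem A.

### Case (a)

Let $\kappa_l$ be the coefficient of $p_l$ in $K_l$, and write $p(M)^{-1}=\sum_b\bar p_b$. If $\epsilon^2=0$, multiplicativity gives $K\bigl(p\cdot(1+\epsilon\sum y_l)\bigr)=K(p)\,(1+\epsilon\sum\kappa_ly_l)$. Hence
$$K^{(m-j)}=\sum_{a+b=j}\kappa_{m-a}\,K_a(M)\,\bar p_b.\tag{7}$$
For $L$ and $\hat A$ the coefficients $\kappa_l$ are, respectively,
$$s_l=(2/\pi)^{2l}\eta(2l)>0,\qquad \hat a_l=-(2\pi)^{-2l}\zeta(2l)<0,$$
where $\eta(x)=\sum_{t\ge1}(-1)^{t-1}t^{-x}$ and $\pi$ now denotes the number.

The bound $k\le d-3$ gives $m<n$, and so $4m\le4n-4\le6n-9$. Let $j\ge1$ be minimal with $p_j(M)\neq0$. If $4j=d$, then $\hat A[M]=\hat a_jp_j[M]\ne0$. This is impossible, because $\tilde M$ is spin and has positive scalar curvature. So $4j<d$, and both $m$ and $m-j$ lie in $I$.

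By (7), $K^{(m)}=\kappa_m$ and $K^{(m-j)}=(\kappa_{m-j}\kappa_j-\kappa_m)p_j(M)$. If $(\ast)$ failed, we would get
$$\hat a_{m-j}\hat a_j/\hat a_m=s_{m-j}s_j/s_m.$$
The left side is negative and the right side is positive. So $(\ast)$ holds. ∎

### Case (b)

The hypotheses give $n\ge2J+1$ and $m\le n+J-2$. Hence $4m\le6n-10$. Since $p_1(M)\ne0$, the argument for (a) covers $m<n$. So assume $m\ge n$, which forces $J\ge2$.

Define power series
$$C(w)=\tfrac{\pi\sqrt w}2\cot\tfrac{\pi\sqrt w}2=1-2\sum_{l\ge1}\zeta(2l)(w/4)^l,$$
$$C(w)^\nu=\sum_a c_aw^a,\qquad \Bigl(\frac{\pi\sqrt w}{\sin\pi\sqrt w}\Bigr)^\nu=\sum_a b_aw^a .$$
All $b_a$ are positive. By (7), for $j\le J$,
$$f^*\hat A^{(m-j)}=-(2\pi)^{-2m}A_j\,(-z)^j,\qquad f^*L^{(m-j)}=(2/\pi)^{2m}\Lambda_j\,(-z)^j,$$
where
$$A_j=\sum_{a=0}^j\zeta(2m-2a)\,b_a\binom{\nu-1+j-a}{j-a},\qquad \Lambda_j=\sum_{a=0}^j\eta(2m-2a)\,c_a\binom{\nu-1+j-a}{j-a}.$$
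Comparing the binomial coefficients term by term gives
$$A_j\ge\frac{\nu-1+j}{j}\,A_{j-1}>0.\tag{8}$$

Let $\mu_j$ be the sum defining $\Lambda_j$ with every $\eta$ replaced by 1. It is the coefficient of $w^j$ in $F^\nu$, where $F=C(w)/(1-w)$. Put $v=w/4$. Since $C(1)=0$,
$$F=\sum_{l\ge0}F_lv^l,\qquad F_l=2\sum_{t\ge1}\zeta(2l+2t)4^{-t},\qquad 1=F_0>F_1>F_2>\dots>\tfrac23 .$$

Write $\preceq$ for coefficientwise inequality of series in $v$. Monotonicity of the $F_l$ gives $(1-v)F'\preceq F$. Multiplying by $\nu F^{\nu-1}$ gives $(1-v)(F^\nu)'\preceq\nu F^\nu$, that is,
$$\mu_j\le\frac{\nu-1+j}{4j}\,\mu_{j-1}.\tag{9}$$

Next, $(1-v)^{-2/3}\preceq F$, so $\mu_j\ge4^{-j}\binom{2\nu/3+j-1}{j}$. We also have $|\eta(2l)-1|\le4^{-l}$ and $1+2\sum_l\zeta(2l)v^l\preceq(1-v)^{-4}$. These give $|\Lambda_j-\mu_j|\le4^{-m}\binom{5\nu+j-1}{j}$. Dividing,
$$|\Lambda_j/\mu_j-1|\le4^{\,j-m}(15/2)^j.\tag{10}$$

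Take $j=m-n+2$, so that $2\le j\le J$. The indices $m-j=n-2$ and $m-j+1=n-1$ both lie in $I$. Since $m-j\ge2J-1$, the right side of (10) is at most $4(15/32)^J<1$. For $j-1$ it is smaller by a factor of 30. So $0<\Lambda_j<2\mu_j$ and $\Lambda_{j-1}>\mu_{j-1}/2$. With (8) and (9) this gives
$$\frac{\Lambda_j}{\Lambda_{j-1}}<\frac{4\mu_j}{\mu_{j-1}}\le\frac{\nu-1+j}j\le\frac{A_j}{A_{j-1}} .$$
Since $z^j\ne0$, condition $(\ast)$ holds. This completes the proof of Theorem A. ∎

### Corollary B

Write $N=2J+1$. Then $p(\mathbb{CP}^N)=(1+z)^{N+1}$ with $z^J\neq0$. The dimension $2N+k$ is divisible by 4 exactly when $k\equiv2\pmod4$. For such $k\le4N-10$, case (b) provides the bundles and the elements of infinite order.

It remains to show that $\hat A$ vanishes on $\pi_kB\mathrm{Diff}(\mathbb{CP}^N)$ for $k\equiv 2\pmod 4$ and $k\ge4N-6$. The map $PU(N+1)\to\mathrm{hAut}(\mathbb{CP}^N)$ is an isomorphism on rational homotopy groups in positive degrees [S]. So a multiple of any bundle is the sum of a $PU(N+1)$-bundle and a fibre homotopy trivial bundle. The first has a spin total space of positive scalar curvature, and hence $\hat A=0$.

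For the second, $x_i=0$ for $i\ge N$ by (5) and the rank of the vertical tangent bundle. Also $x_i=0$ for $4i<k$. If $k>4N-6$, all $x_i$ therefore vanish. If $k=4N-6$, then $m=3J$ and only $x_{N-1}\in H^2(\mathbb{CP}^N)$ remains.

The derivation of (10) is valid for any $m>j$. With $j=J$ it gives $|\Lambda_J/\mu_J-1|\le(15/32)^J<1$. So $L^{(N-1)}\ne0$, and the vanishing of the signature forces $x_{N-1}=0$. Thus $\hat A=0$ by (2). ∎

## 7. Proof of Proposition D

Let $M$ be a linear $S^{d-4}$-bundle over $S^4$ with $p_1\ne0$. It is 3-connected and has a metric of positive Ricci curvature [N]. Let $E\to S^k$ be a bundle with structure group $\mathrm{Diff}(M,D)$ and $k\ge d$. We show that all characteristic numbers of its vertical tangent bundle vanish.

The disc $D$ gives a section on which the vertical tangent bundle is trivial. By the Wang sequence, a class in $H^d(E)$ is determined by its restrictions to a fibre and to this section. So $e$ is $\chi(M)$ times the class dual to the section. Every characteristic number involving $e$ therefore vanishes. If $4\nmid d+k$ there are no other numbers, so assume $d+k=4m$.

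The classes $p_1^2$ and $p_i$ for $i\geq2$ restrict to zero on the fibre. A nonzero class with this property has degree at least $k>8$, so $p_1^2=0$. The product of two classes with this property is zero, since they can be supported over disjoint discs in $S^k$. Also $p_m=0$, because $m\ge n$ and $p_n=e^2=0$.

Only $p_1p_{m-1}$ remains. Its coefficient in $L_m$ is
$$s_1s_{m-1}-s_m=(2/\pi)^{2m}\bigl(\eta(2)\eta(2m-2)-\eta(2m)\bigr)<0 .$$
The signature of $E$ is zero, so this number vanishes too.

The class of $E$ in $\pi_k\mathrm{MTSpin}(d)$ is therefore torsion. Consider the metrics of positive scalar curvature on $M\setminus\operatorname{int}D$ with round cylindrical boundary. By [ERW, Theorem E], the action of the diffeomorphism group on this space factors, up to homotopy, through $\Omega^{\infty+1}\mathrm{MTSpin}(d)$. By Chernysh's theorem (see [ERW, §2.2]), gluing in a torpedo metric is a weak equivalence from this space to $\mathcal R_{\mathrm{scal}>0}(M)$, and it is equivariant. Hence the image of (1) is torsion. ∎
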